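\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\renewcommand{\H}{\mathbb H}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Conformal restriction: the trichordal and multichordal cases for every central charge $c\le 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qian determined the exponents for which a trichordal conformal restriction measure exists. In later work, Qian constructed such measures for every central charge $c\le1$ and conjectured that the range of exponents obtained there is maximal. We prove this conjecture. More generally, we find the exact range for every $c\le 1$ and every number $n\ge3$ of marked boundary points. We also describe the trichordal measures that have a triple disconnecting point, including the law of this point.
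\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Lawler, Schramm and Werner \cite{LSW} classified the random sets that join two boundary points of a simply connected domain and satisfy conformal restriction. Wu \cite{Wu} treated one boundary point and one interior point, and Qian \cite{Q18} treated three boundary points. The main theorem of \cite{Q18} says that the trichordal measure with exponents $\alpha_1,\alpha_2,\alpha_3$ exists if and only if the numbers $\hat\alpha_j=\sqrt{24\alpha_j+1}-1$ satisfy
\begin{equation}\label{qian}
\min_j\hat\alpha_j\ge3,\qquad \hat\alpha_1+\hat\alpha_2+\hat\alpha_3\ge\max(10,2\hat\alpha_1,2\hat\alpha_2,2\hat\alpha_3).
\end{equation}

These results concern central charge zero, the case of SLE$_{8/3}$. For other values of $\kappa$, restriction holds with a correction given by the Brownian loop measure \cite{LW04}. Throughout, we fix $c\le1$, and $\kappa\in(0,4]$ with $c=(6-\kappa)(3\kappa-8)/(2\kappa)$.

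Let $x=(x_1,\dots,x_n)$, $n\ge2$, be points in counterclockwise order on the boundary of the unit disc $\D$. Let $I_j$ be the open arc from $x_j$ to $x_{j+1}$. A \emph{hull} is a compact connected set $K\subset\overline\D$ such that $\C\setminus K$ is connected and $K\cap\partial\D=\{x_1,\dots,x_n\}$. The set $\D\setminus K$ has one component $O_j$ adjacent to each $I_j$, and we call these the \emph{sectors} of $K$. An \emph{obstacle} is a compact set $A=\overline{A\cap\D}$ that avoids the marked points and is such that $\D\setminus A$ is simply connected. Let $m_D(K,A)$ be the mass of the Brownian loops in $D$ that hit both $K$ and $A$, and put
\[
Y_A(K)=\one_{K\cap A=\emptyset}\exp\big(\tfrac c2\, m_\D(K,A)\big).
\]

\begin{definition}
A \emph{restriction family} with exponents $(\alpha_1,\dots,\alpha_n)$ is a measurable family of finite nonzero measures $\mu_x$ on hulls, with locally integrable total mass $Z(x)$, such that
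\begin{equation}\label{res}
f_*(Y_A\,\mu_x)=\prod_{j}|f'(x_j)|^{\alpha_j}\,\mu_{f(x)}
\end{equation}
for every obstacle $A$ (possibly empty) and every conformal map $f$ from $\D\setminus A$ onto $\D$. The exponents are \emph{admissible} if such a family exists.
\end{definition}

For $n\le3$, M\"obius covariance determines $Z$ up to a constant, and a family amounts to a single probability measure. These are the generalized chordal and trichordal restriction measures of \cite[Section 6.2]{Q21}. For $c=0$ they are the measures of \cite{LSW,Q18}. For $n\ge4$, the function $Z$ involves an unknown function of the cross-ratios, as Dub\'edat \cite{Dub07} observed.

The chordal case is understood for all $c\le1$ \cite{LSW,CG,Cai,Xie}: the measure is unique, and it exists if and only if $\alpha_1=\alpha_2\ge(6-\kappa)/(2\kappa)$. Trichordal measures were constructed for all $c\le 1$ in \cite[Proposition 6.4]{Q21}, using hypergeometric SLE. That paper left their uniqueness open and conjectured that its range of exponents is maximal. Xie \cite[Remark 3.3]{Xie} has recently outlined a proof of uniqueness.

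\subsection{Discussion of the results}
The function
\[
\Delta(u)=\frac{u(u+4-\kappa)}{4\kappa}
\]
is an increasing bijection of $[0,\infty)$, and $\Delta(2)=(6-\kappa)/(2\kappa)$.

\begin{theorem}[Existence]\label{main}
Let $c\le1$ and $n\ge3$. The exponents $(\alpha_1,\dots,\alpha_n)$ are admissible if and only if $\alpha_j=\Delta(u_j)$ for numbers $u_j$ whose sum $U$ satisfies
\begin{itemize}
\item[(i)] $u_j\ge2$ for all $j$,
\item[(ii)] $U\ge 2u_j$ for all $j$,
\item[(iii)] $U\ge\kappa+4$.
\end{itemize}
\end{theorem}

For $\kappa=8/3$ we have $\hat\alpha_j=3u_j/2$, so the case $n=3$, $c=0$ is \eqref{qian}. For $n=3$ and general $c$, put
\[
\tilde\xi_\kappa(\alpha_1,\alpha_2)=\Delta(u_1+u_2),\qquad \xi=\xi_\kappa(\alpha_1,\alpha_2,\alpha_3)=\frac{U^2-(4-\kappa)^2}{8\kappa}.
\]
Then (ii) is $\alpha_3\le\tilde\xi_\kappa(\alpha_1,\alpha_2)$ together with its permutations, and (iii) is $\xi\ge2$. Thus Theorem \ref{main} proves the conjecture of \cite{Q21}.

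Condition (iii) follows from (i) unless $n=3$ and $c>-2$. For $2\le\kappa\le4$, the smallest exponent of a symmetric trichordal measure is
\[
\frac{(\kappa+4)(8-\kappa)}{18\kappa}.
\]
This equals $1$, $20/27$ and $4/9$ for $c=-2$, $0$ and $1$ respectively.

\begin{theorem}[Geometry]\label{geom}
For $n=3$ and admissible exponents, the restriction measure is unique, and its sectors are almost surely Jordan domains. Moreover:
\begin{itemize}
\item[-] Almost surely, $x_3\in\partial O_1$ if and only if $u_3=u_1+u_2$.
\item[-] Almost surely, a point of $\D$ lies on the boundary of all three sectors if and only if $U=\kappa+4$ and (ii) is strict. This point is then unique, and its density is proportional to the function $G_x$ in \eqref{G}. Given the point, $K$ is the spider of Construction \ref{cons}.
\end{itemize}
\end{theorem}

The last statement gives a precise form to the description of the critical measure as three mutually avoiding radial samples, which was suggested in \cite[Section 1.2]{Q18}. We do not treat $c>1$. For $n\ge4$ we determine the exponents, but we do not list all the families that have them.

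\subsection{Outline}
Section \ref{s3} proves uniqueness by the method of \cite{Xie}. Section \ref{s4} constructs the measures for all $n$ at once, from SLE$_\kappa(\underline\rho)$ curves only. For $n=3$ this is a new proof of the existence result of \cite{Q21}.

The main difficulty is the converse. The strategy of \cite{Wu,Q18} is to enlarge a hypothetical sample until its exponents lie on the boundary of the range, and then to find a geometric contradiction. There the enlargement is a union with an independent sample, which does not preserve \eqref{res} when $c\ne0$. In Section \ref{s5} we give an enlargement that works for every $c\le1$ and requires no regularity of $K$. In Section \ref{s6} we separate the scales of the marked points. This breaks an $n$-point family into a chain of trichordal measures and completes the proof.

\section{Notations and preliminaries}

\subsection{Notations}
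We transport all notions to other simply connected domains by conformal maps, treating boundary points as prime ends. If $f$ fixes $\infty$ in the half-plane $\H$, we put $f'(\infty)=\lim_{z\to\infty}z/f(z)$.

The loop measure is conformally invariant and satisfies
\begin{equation}\label{loop}
m_D(K\cup K',A)=m_D(K,A)+m_{D\setminus K}(K',A).
\end{equation}
Hence \eqref{res} is stable under composition, and it suffices to check it for obstacles attached to a single arc. The function $m_\D(\cdot,A)$ is finite on the nondegenerate continua that avoid $A$. By Beurling's estimate, it is continuous there for the Hausdorff metric.

For a conformal map $\phi:D\to\H$, let $H_D(p,q)=|\phi'(p)\phi'(q)|/|\phi(p)-\phi(q)|^2$. The ratio
\[
R_{D,A}(p,q)=H_{D\setminus A}(p,q)/H_D(p,q)\le 1
\]
is the probability that a Brownian excursion from $p$ to $q$ in $D$ avoids $A$. It is conformally invariant, so it is defined for prime ends. We write $R_A$ when $D$ is $\D$ or $\H$.

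\subsection{SLE with force points}
A \emph{system of charges} $\e$ in $\H$ is a finite list of points $p_k$ with real weights $e_k$. The points are real, or come in conjugate pairs of equal weight. For a conformal map $\phi$, extended by reflection, put
\[
\Psi_\phi(\e)=\prod_k|\phi'(p_k)|^{\Delta(e_k)}\prod_{k<l}\Big|\frac{\phi(p_k)-\phi(p_l)}{p_k-p_l}\Big|^{e_ke_l/(2\kappa)}.
\]
We have the chain rule $\Psi_{\chi\circ\phi}(\e)=\Psi_\chi(\phi\e)\Psi_\phi(\e)$. Since $\Delta(a+b)=\Delta(a)+\Delta(b)+ab/(2\kappa)$, the quantity $\Psi_\phi$ is continuous when real charges merge and their weights add. The same holds when a conjugate pair merges into a real point.

The system is \emph{neutral} if its total weight is $\kappa-4$. In that case $\Psi_\phi(\e)=1$ for M\"obius maps $\phi$. So for neutral $\e$ and $f:\H\setminus A\to\H$, the number $\cR(\H,A;\e)=\Psi_f(\e)$ is a conformal invariant, and this defines $\cR(D,A;\e)$ in any domain.

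Suppose that one real charge of weight $2$ is distinguished. We denote by SLE$(\e)$ the SLE$_\kappa(\underline\rho)$ started there, with the other charges as force points. We write $\gamma$ for its curve, $g_s$ for its Loewner maps, and $\e_s$ for the image of the system at time $s$, with the distinguished charge at the driving point $W_s$. Any system is made neutral by a charge at $\infty$, and for neutral systems the law is conformally invariant \cite{SW}. We use two types of processes.
\begin{itemize}
\item[(a)] \emph{Chordal.} Apart from the charge at the target, all weights are nonnegative, except possibly one weight $\rho>-2$ at the only force point to the right of the start. The curve is simple and continuous up to its target. Except at its ends, it can touch the boundary only to the right of that force point, and only if $\rho<\kappa/2-2$ \cite[Theorem 1.3 and Remark 5.3]{MS}.
\item[(b)] \emph{Radial.} All boundary weights are nonnegative, and a conjugate pair at the target $z$ makes the system neutral. The curve is simple, does not return to the boundary, and converges to $z$ \cite[Proposition A.1]{HPW}. If a force point is adjacent to the start, apply this result after a positive time.
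\end{itemize}

We need the following standard consequence of the It\^o and Girsanov formulas \cite{LSW,Dub05,SW,Law}. Let $\phi:D\to\H$ be conformal, where $D\subset\H$ agrees with $\H$ near the charges and $\phi$ is finite at the charges. Let $\tau$ be a stopping time up to which the Loewner hull stays bounded and away from $\H\setminus D$, the pole of $\phi$ and the nonreal charges. Then, up to time $\tau$, the preimage under $\phi$ of SLE$(\phi\e)$ has density
\begin{equation}\label{local}
\exp\big(\tfrac c2\, m_\H(\gamma[0,\tau],\H\setminus D)\big)\,\frac{\Psi_{\phi_\tau}(\e_\tau)}{\Psi_\phi(\e)}
\end{equation}
with respect to SLE$(\e)$. Here $\phi_s=\tilde g_s\circ\phi\circ g_s^{-1}$, and $\tilde g_s$ is the Loewner map of $\phi(\gamma[0,s])$. The expression is smooth in the positions of the charges. So the formula remains valid through collisions with a force point of weight $\rho>-2$.

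\begin{lemma}\label{curve}
Let $\e$ be a neutral system in $D$ of type (a) or (b), with target $\zeta$. Let $A$ be an obstacle attached to an open boundary arc that carries no charge and that the curve does not hit. Let $L$ be the component of $D\setminus\gamma$ adjacent to this arc. Let $\e^L$ consist of the force points that are prime ends of $L$, other than $\zeta$, and a neutralizing charge at $\zeta$. Then SLE$(\e)$ in $D\setminus A$ has density
\[
\one_{\gamma\cap A=\emptyset}\exp\big(\tfrac c2\, m_D(\gamma,A)\big)\,\cR(L,A;\e^L)/\cR(D,A;\e)
\]
with respect to SLE$(\e)$ in $D$.
\end{lemma}

\begin{proof}
We may take $D=\D$. By \eqref{local}, the density up to time $s$ is given by the same formula, with $\gamma[0,s]$, the remaining domain $D_s$ and $\e_s$ in place of $\gamma$, $L$ and $\e^L$.

Suppose that $\gamma$ avoids $A$. Uniformize $D_s$ and $L$ with the same normalization at a point of $L$. The diameter of $\gamma[s,\infty)$ tends to $0$. So by Beurling's estimate, the image of $D_s\setminus L$ shrinks to the point that corresponds to $\zeta$. Hence the images of $A$ and of the force points of $L$ converge, and all other charges merge at $\zeta$. The density therefore converges to the stated finite limit. This happens almost surely under the law in $D\setminus A$, so no mass is lost in the limit.
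\end{proof}

\subsection{Test hulls}
Let $t>0$, $h=\Delta(t)$, and let $[p,q]$ be a counterclockwise arc of $\partial D$. Consider the SLE$_\kappa(t-2)$ from $p$ to $q$ with force point $p^+$. The \emph{test hull} $B$ is the closed region between this curve and $[p,q]$, and $\lambda^h_D$ is its law. For $A$ attached away from $[p,q]$, Lemma \ref{curve} gives the known formula
\begin{equation}\label{onesided}
Y_A(B)\,\lambda^h_D(dB)=R_{D,A}(p,q)^h\,\lambda^h_{D\setminus A}(dB),
\end{equation}
where $Y_A$ is computed in $D$.

Let $\mu$ be a restriction family and $[p,q]\subset I_j$. Write $Z(\D\setminus A)=\int Y_A\,d\mu_x$, which by \eqref{res} equals $\prod_j|f'(x_j)|^{\alpha_j}Z(f(x))$. Integrating $Y_B(K)=Y_K(B)$ in both orders gives
\begin{equation}\label{test}
\int R_K(p,q)^h\,\mu_x(dK)=\int Z(\D\setminus B)\,\lambda^h_\D(dB).
\end{equation}
In the same way, test hulls $B$ and $B'$ with exponents $h$ and $h'$ on disjoint arcs satisfy
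\begin{equation}\label{sym}
\E\big[R_B(p',q')^{h'}\big]=\E\big[R_{B'}(p,q)^h\big].
\end{equation}

\begin{lemma}\label{est}
\begin{itemize}
\item[(i)] As $h\to0$, $R_B(p',q')\to1$ in probability.
\item[(ii)] Let $\gamma$ be the curve of a test hull in $\H$ on the arc $[0,\infty]$. There are $a,C>0$, depending on $\kappa$ and $h$, such that $\P[\dist(\gamma,\pm1)\le\eps]\le C\eps^a$.
\end{itemize}
\end{lemma}

\begin{proof}
The right side of \eqref{sym} tends to $1$ as $h\to0$, which gives (i). For the point $+1$, statement (ii) is \cite[Theorem 1.8]{MW}.

For the point $-1$, apply \eqref{sym} with $[p',q']=[-1-2\eps,-1+2\eps]$ and $h'=\Delta(2)$. If $\gamma$ comes within distance $\eps$ of $-1$, then $R_B(p',q')\le1-c_0$ for a constant $c_0>0$. On the other hand, the previous case shows that $B'$ has diameter at most $\sqrt\eps$ outside an event of polynomially small probability. When it does, $R_{B'}(0,\infty)\ge1-C\eps$.
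\end{proof}

\section{Characterization}\label{s3}

The following argument is Xie's arc test \cite{Xie}, which builds on \cite{LW00,Cai}. We include it because the trichordal case is only outlined there.

\begin{proposition}\label{unique}
A restriction family is determined by its exponents and its total mass $Z$. In particular, for $n\le3$ it is determined by its exponents, up to a constant factor.
\end{proposition}

\begin{proof}
Take $h=\Delta(2)$ and an arc $[p_j,q_j]\subset I_j$ for each $j$. Sample $K$ from the finite measure $\hat\mu=\prod_jR_K(p_j,q_j)^h\mu_x$. Then sample independent test hulls $B_j$ in the sectors $O_j$.

Let $N$ be the number of the $B_j$ that a loop hits. A loop with $N\ge2$ must hit $K$. So $\sum_jm_\D(K,B_j)-m_\D(K,\bigcup_j B_j)$ is the integral $\Lambda$ of $(N-1)^+$ against the loop measure, and does not depend on $K$. By \eqref{onesided}, the marginal measure of $(B_j)$ is
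\[
\one_{\{\text{the }B_j\text{ are disjoint}\}}\,e^{c\Lambda/2}\,Z\Big(\D\setminus\bigcup_jB_j\Big)\prod_j\lambda^h_\D(dB_j).
\]
It is therefore determined by $Z$ and the exponents.

For each $j$, use half-plane coordinates in which $[p_j,q_j]=[-1,1]$. Let $F_j:\H\to O_j$ be the conformal map that fixes $-1,0,1$. The corresponding map onto the interior of $B_j$ is $F_j\circ\Gamma_j$, where $(\Gamma_j)$ has a fixed law and is independent of $K$. By reflection, all these maps are univalent in $\D$, fix $0$ and omit $\pm1$. So each of their Taylor coefficients at $0$ is bounded by a constant.

Give the $k$-th coefficient degree $k$. The operator $P\mapsto\E[P((F_j\circ\Gamma_j)_j)\mid K]$ sends each monomial in the coefficients to a positive multiple of itself plus terms of lower degree. It is thus invertible on polynomials. Hence all joint moments of the coefficients of $(F_j)$ under $\hat\mu$ are determined. They determine $\hat\mu$, and therefore $\mu_x$.
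\end{proof}

\section{Construction}\label{s4}

\subsection{Construction of the limiting cases}
We draw disjoint legs from the marked points to a common target. Each leg is built from its two boundary curves, as in \cite{Wer}. When all weights equal $2$, we obtain the half-watermelon and multiradial SLEs of \cite{HL,HPW}.

\begin{construction}\label{cons}
Let $u_j\ge2$. For the \emph{fan}, put charges $u_j$ at $x_j$ for $j<n$, and a neutralizing charge at the target $x_n$. For the \emph{spider}, put charges $u_j$ at $x_j$ for all $j\le n$, and charges $\sigma=(\kappa-4-U)/2$ at a target $z\in\D$ and at its reflection.

Treat the starting points $x_j$ in decreasing order of $j$. Each curve is drawn in the current domain, with all remaining charges as force points and a neutralizing charge at the target.
\begin{itemize}
\item[(i)] Split the charge $u_j$ into $2$ and $u_j-2$, with the latter on the left, and draw the SLE. Pass to the component on its left. (The first curve of the spider is radial. Its complement is connected, and $z$ is one of its prime ends.)
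\item[(ii)] If $u_j>2$, split the remaining charge $u_j-2$ into $2$ and $u_j-4$, with the latter on the right. Draw the SLE and pass to the component on its left.
\end{itemize}
The $j$-th leg consists of these one or two curves and the region between them. The hull $K$ is the union of the legs.
\end{construction}

All the curves are of type (a) or (b). So distinct legs meet only at the target, and the sectors are Jordan domains with the target on their boundary.

Let $A$ be attached to one arc, and apply Lemma \ref{curve} to the successive curves. The factors $\cR$ telescope. The last one is $1$, because the sector containing $A$ carries no charge apart from the target. The loop terms add up by \eqref{loop}. Hence the law of $K$ in $\D\setminus A$ has density $Y_A(K)/\cR(\D,A;\e)$, where $\e$ is the initial system. Multiplying the law by $\prod_{k<l}|p_k-p_l|^{e_ke_l/(2\kappa)}$, in half-plane coordinates, gives \eqref{res} with exponent $\Delta(e_k)$ at each charge.

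Since $\Delta(\kappa-4-u)=\Delta(u)$, the fan is a restriction family with $u_n=u_1+\dots+u_{n-1}$. By relabelling, this settles all cases of equality in (ii). For $n=2$ and $u_1=2$, the fan is SLE$_\kappa$.

For the spider, we obtain measures $\mu_{x,z}$ that satisfy \eqref{res} with the additional factor $|f'(z)|^\xi$, where $\xi=2\Delta(\sigma)=(U^2-(4-\kappa)^2)/(8\kappa)$. In $\D$, their total mass is
\begin{equation}\label{G}
G_x(z)=(1-|z|^2)^{\sigma^2/(2\kappa)}\prod_{i<j}|x_i-x_j|^{u_iu_j/(2\kappa)}\prod_j|z-x_j|^{u_j\sigma/\kappa}.
\end{equation}

\begin{lemma}\label{integral}
If (i) and (iii) hold and (ii) is strict, then $\int_\D G_x(z)(1-|z|^2)^{\xi-2}\,d^2z$ is finite and locally bounded in $x$.
\end{lemma}

\begin{proof}
The total power of $1-|z|^2$ is $\Delta(U)-2$. This exceeds $-1$, since $U>\kappa$ and $\Delta(\kappa)=1$. The points at distance of order $r$ from $x_j$ contribute $r$ to the power
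\[
\Delta(U)+u_j\sigma/\kappa=|\sigma|(U-2u_j)/(2\kappa)>0.
\]
This is summable over dyadic $r$.
\end{proof}

If $U=\kappa+4$, then $\xi=2$, and $|f'(z)|^2$ is the Jacobian of $f$. So when (ii) is strict, $\mu_x=\int_\D\mu_{x,z}\,d^2z$ is a restriction family.

\subsection{Construction of the remaining cases}
Suppose that (ii) and (iii) are strict, so that $\xi>2$. We cover the centre of the spider, and then lower the exponent at $z$ by weighting with a conformal radius. Similar weightings are used for radial measures in \cite{Q21,Xie}.

Map a sector $O_j$ to $\H$, so that $I_j$ goes to $(-1,1)$ and $z$ goes to $\infty$. For $p<-1$ and $q>1$, take the test hull with $h=1$ on the arc from $q$ through $\infty$ to $p$. Its curve $\gamma_j$ is an SLE$_\kappa(\kappa-2)$, which is a crosscut. Integrate its law against $(q-p)^{-2}dp\,dq$, and call the resulting infinite measure $\nu_{O_j}$. This is the SLE arc measure of \cite{Xie}. Since $H(p,q)\,dp\,dq$ is conformally invariant, \eqref{onesided} gives
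\begin{equation}\label{nu}
\nu_{O_j\setminus A}=\one_{\gamma_j\cap A=\emptyset}\exp\big(\tfrac c2\,m_{O_j}(\gamma_j,A)\big)\,\nu_{O_j}
\end{equation}
for $A$ attached to $I_j$.

Sample $(K,\gamma_1,\dots,\gamma_n)$ from $\mu_{x,z}(dK)\prod_j\nu_{O_j}(d\gamma_j)$. Let $K'$ be the union of $K$ and the $n$ test hulls. Let $\Omega$ be the component of the interior of $K'$ that contains $z$, and let $r$ be its conformal radius at $z$. Let $\Omega_0$ be the image of the disc of radius $1/16$ under a conformal map from $(\D,0)$ to $(\Omega,z)$. By the Koebe theorems,
\begin{equation}\label{koebe}
\Omega_0\subset B(z,r/8),\qquad B(z,r/4)\subset\Omega .
\end{equation}
Let $E_j$ be the component of $O_j\cap\Omega_0$ that contains the points of $O_j$ close to $z$. Let $L_j<\infty$ be the extremal distance from $\gamma_j$ to $E_j$ in the part of $O_j$ that lies in $K'$. Weight the measure by
\[
r^{\xi-2}\prod_je^{-\pi L_j},
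\]
and let $\mu'_{x,z}$ be the resulting measure on $K'$.

A map $f$ as in \eqref{res} preserves each $L_j$ and multiplies $r$ by $|f'(z)|$. So by \eqref{nu} and \eqref{loop}, the measures $\mu'_{x,z}$ satisfy \eqref{res} with the additional factor $|f'(z)|^2$.

\begin{lemma}
The total mass of $\mu'_{x,z}$ is at most $C\,G_x(z)(1-|z|^2)^{\xi-2}$, where $C$ does not depend on $x$ or $z$.
\end{lemma}

\begin{proof}
Fix $K$ and an integer $k$, and consider the event $2^{-k-1}<r\le2^{-k}$. Let $C_j$ be the component of $O_j\cap B(z,2^{-k}/8)$ that contains the points of $O_j$ close to $z$. By \eqref{koebe}, $C_j$ contains $E_j$ and is disjoint from $\gamma_j$.

In the half-plane coordinates of $O_j$, let $\varrho=\dist(0,C_j)$, which depends only on $K$ and $k$. The curve $\gamma_j$ separates $0$ from $C_j$, so $\min|\gamma_j|\le\varrho$. Comparison with a half-annulus gives $e^{-\pi L_j}\le\min(1,\max|\gamma_j|/\varrho)$.

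Now extend the integral that defines $\nu_{O_j}$ to all $p<0<q$, and write $p=-a\ell$, $q=(1-a)\ell$. The measure on the endpoints becomes $da\,d\ell/\ell$. Let $\gamma^a$ be the curve with endpoints $-a$ and $1-a$. Integrating over $\ell$, we get
\[
\int\one_{\min|\gamma_j|\le\varrho}\,\min\Big(1,\frac{\max|\gamma_j|}\varrho\Big)\,d\nu_{O_j}\le\int_0^1\E\Big[1+\log\frac{\max|\gamma^a|}{\min|\gamma^a|}\Big]\,da .
\]
By Lemma \ref{est}(ii) and M\"obius invariance, the variables $\max|\gamma^a|$ and $a(1-a)/\min|\gamma^a|$ have polynomial tails, uniformly in $a$. So the right side is a finite constant.

The event that we fixed thus has mass at most $C\,2^{-k(\xi-2)}G_x(z)$. Since $r\le1-|z|^2$ and $\xi>2$, summing over $k$ proves the lemma.
\end{proof}

By Lemma \ref{integral}, $\int_\D\mu'_{x,z}\,d^2z$ is a restriction family. This completes the proof that (i)--(iii) are sufficient.

We also record the geometry for $n=3$. In all three constructions the sectors are Jordan domains. A marked point lies on the boundary of the opposite sector only if it is the target of a fan. The boundaries of the three sectors have no common point in $\D$ for the fan, and have only $z$ in common for the spider. The passage from $K$ to $K'$ removes $z$ from these boundaries. Together with Proposition \ref{unique}, this proves Theorem \ref{geom} for exponents that satisfy (i)--(iii).

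\section{Thickening a restriction measure}\label{s5}

In this section $n\in\{2,3\}$. We fix $t>0$ and write $h=\Delta(t)$, $\rho=t-2$, $O=O_1$ and $I=I_1$.

\begin{proposition}\label{thick}
Let $\mu$ be a restriction family with $\alpha_1=\Delta(u_1)$ and $\alpha_2=\Delta(u_2)$, where $u_1,u_2>0$. There is a random pair of hulls $K\subset K'$ with the following properties.
\begin{itemize}
\item[-] Given $K$, the hull $K'$ is the union of $K$ and a test hull of exponent $h$ in $O$, attached along the arc of prime ends complementary to $I$.
\item[-] $K'$ is a restriction sample with exponents $\Delta(u_1+t)$ and $\Delta(u_2+t)$ at $x_1$ and $x_2$. If $n=3$, its third exponent is $\alpha_3$.
\end{itemize}
\end{proposition}

The law of $K$ is not $\mu_x$. Formally, it is $\mu_x$ weighted by $H_O(x_1,x_2)^h$. This weight is degenerate, so we make sense of it one endpoint at a time.

\subsection{Biased families}
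Let $y$ precede $q$ on $\overline I$. Consider a family of nonzero measures $\mu_x^{y,q}$ on hulls, with locally bounded masses. We call it \emph{biased} if
\begin{equation}\label{biased}
f_*\big(Y_A\,R_{O,A}(y,q)^h\,\mu_x^{y,q}\big)=J_f\,\mu_{f(x)}^{f(y),f(q)}
\end{equation}
for all obstacles that avoid $y$ and $q$. Here $J_f$ is the product of the $|f'(x_j)|$ raised to fixed exponents, and of a factor $|f'|^h$ at each of $y$ and $q$ that lies in the open arc $I$.

Let $\psi:O\to\H$ be conformal with $\psi(q)=\infty$. The family is \emph{coherent in $y$} if $y$ ranges over the open arc $(x_1,q)$ and $|\psi'(y)|^{-h}\mu^{y,q}_x$ does not depend on $y$. Coherence in $q$ is defined symmetrically. The family $H_O(y,q)^h\mu_x$ is biased, and is coherent in both variables.

\begin{lemma}\label{fuse}
Consider a biased family that is coherent in $y$, with exponent $\Delta(u)$ at $x_1$, where $u>0$. There is a biased family $\mu_x^{x_1,q}$ with exponent $\Delta(u+t)$ at $x_1$ and the same exponents at the other marked points. If the given family is $H_O(y,q)^h\mu_x$, then the new family is coherent in $q$.
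\end{lemma}

\begin{proof}
We work in $\H$ with $x_2=\infty$, so that $I=(x_1,\infty)$. It suffices to consider maps that fix $\infty$. We include $q$ in the notation $x$, and we let $J^\circ_f$ be $J_f$ without its factors at $x_1$ and $y$.

\emph{Step 1: splitting the point $y$.} For $x_1<w\le v<q$, let $\e$ have a charge $2$ at $w$ and a charge $\rho$ at $v$. Put
\[
\mu^{\e}_x=\Psi_\psi(\e)\,\psi'(y)^{-h}\mu^y_x .
\]
This depends neither on $y$ nor on the normalization of $\psi$. We claim that
\begin{equation}\label{bound}
\mu^\e_x\le\mu^y_x\qquad\text{when }v\le y.
\end{equation}

The function $\psi$ is convex on $(x_1,q)$. Indeed, if $q=\infty$, the Nevanlinna representation shows that $\psi^{-1}$ is concave on $\psi(I)$. If $q<\infty$, we compose that map with a M\"obius map that is convex and increasing to the left of its pole. Let $S=(\psi(v)-\psi(w))/(v-w)$. Convexity gives $S\le\psi'(v)$, and $H_O\le H_\H$ gives $\psi'(w)\psi'(v)\le S^2$. Since $2\Delta(2)+\rho/\kappa=(4-\kappa+t)/\kappa>0$, we get
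\[
\Psi_\psi(\e)=\psi'(w)^{\Delta(2)}\psi'(v)^{\Delta(\rho)}S^{\rho/\kappa}\le S^{2\Delta(2)+\rho/\kappa}\,\psi'(v)^{\Delta(\rho)-\Delta(2)}\le\psi'(v)^h\le\psi'(y)^h .
\]
This proves \eqref{bound}.

Now let $f:\H\setminus A\to\H$ be conformal. Let $\chi:\H\setminus\psi(A\cap O)\to\H$ be conformal with $\chi(z)\sim z$ at $\infty$, and put $\tilde\psi=\chi\circ\psi\circ f^{-1}$. Then $R_{O,A}(y,q)=\chi'(\psi(y))=\tilde\psi'(f(y))f'(y)/\psi'(y)$. So for any system $\e'$ of the above form in the image domain, \eqref{biased} gives
\begin{equation}\label{star}
f_*\Big(Y_A\,\frac{\Psi_{\tilde\psi}(\e')}{\Psi_\psi(\e)}\,\mu^\e_x\Big)=f'(x_1)^{\Delta(u)}J_f^\circ\,\mu^{\e'}_{f(x)} .
\end{equation}
If $A$ avoids $w$ and $v$ and we take $\e'=f\e$, the chain rule turns this into
\begin{equation}\label{star2}
f_*\big(Y_A\,\Psi_\chi(\psi\e)\,\mu^\e_x\big)=f'(x_1)^{\Delta(u)}J_f^\circ\,\Psi_f(\e)\,\mu^{f\e}_{f(x)} .
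\end{equation}

\emph{Step 2: a measure-valued martingale.} Run SLE$(\e)$ until a stopping time $\tau$ up to which it stays bounded and away from $q$. Apply \eqref{star} with $A$ its Loewner hull, $f=g_\tau$ and $\e'=\e_\tau$. By \eqref{local}, the factor in front of $\mu_x^\e$ is the density at time $\tau$ of the corresponding SLE in $O$, targeted at $q$.

The latter curve does not hit $K$. It also accumulates at $q$, because the prime end $q$ is accessible along $I$. So it reaches the time $\tau$, and the density has mean $1$ for each $K$. Therefore
\begin{equation}\label{mean}
\mu^\e_x=\E\Big[g_\tau'(x_1)^{\Delta(u)}J^\circ_{g_\tau}\,(g_\tau^{-1})_*\mu^{\e_\tau}_{g_\tau(x)}\Big].
\end{equation}

Now let $\mathbf S$ be the law of the SLE started from $x_1$, with weights $u$ at $x_1^-$ and $\rho$ at $x_1^+$. Let $X_s$ and $V_s$ be the images of these force points, so that $X_s<W_s\le V_s$ for $s>0$. Let $\e_s$ have charges $2$ at $W_s$ and $\rho$ at $V_s$. With the convention $g_s(x_1)=X_s$, put
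\[
\Theta_s=(W_s-X_s)^{u/\kappa}(V_s-X_s)^{u\rho/(2\kappa)},\qquad N_s=\Theta_s^{-1}J^\circ_{g_s}\,(g_s^{-1})_*\mu^{\e_s}_{g_s(x)} .
\]
Each $N_s$ is a measure on hulls in the original domain. Let $\tau_r$ be the time at which $V_s-X_s=r$, for a fixed small $r$. At this time the Loewner hull has diameter at most $r$.

Let $0<\tau'\le\tau\le\tau_r$ be stopping times, and let $\hat g=g_\tau\circ g_{\tau'}^{-1}$. Between $\tau'$ and $\tau$, the law $\mathbf S$ has density $\hat g'(X_{\tau'})^{\Delta(u)}\Theta_\tau/\Theta_{\tau'}$ with respect to SLE$(\e_{\tau'})$ \cite[Theorem 6]{SW}. The two laws are equivalent, since neither curve hits $(-\infty,X_{\tau'}]$. So \eqref{mean} gives
\[
\mathbf S[N_\tau\mid\mathcal F_{\tau'}]=N_{\tau'}.
\]
Let $\Q=\mathbf S(d\gamma)N_{\tau_r}(dK)$. For every stopping time $0<\tau\le\tau_r$, the marginal of $(\gamma[0,\tau],K)$ under $\Q$ is then $\mathbf S(d\gamma)N_\tau(dK)$. We define $\mu^{x_1,q}_x$ to be the marginal of $K$. It does not depend on $r$.

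\emph{Step 3: finiteness.} Let $\theta=(W-X)/(V-X)$. In the time scale $\varsigma=\log(V-X)$, It\^o's formula gives
\[
d\theta=\sqrt{\kappa\theta(1-\theta)/2}\;dB+\tfrac12\big((u+2)(1-\theta)-t\theta\big)\,d\varsigma .
\]
By scale invariance this process is stationary. So $\theta_{\tau_r}$ has the Beta law with parameters $(2u+4)/\kappa$ and $2t/\kappa$. Since $\Theta_{\tau_r}=r^{ut/(2\kappa)}\theta_{\tau_r}^{u/\kappa}$, the variable $\Theta_{\tau_r}^{-1}$ is integrable.

For a fixed $y$ and small $r$, the configuration $(g_{\tau_r}(x),g_{\tau_r}(y))$ stays in a compact set, and $J^\circ_{g_{\tau_r}}$ is bounded. By \eqref{bound}, the measure $\Q$ is finite, with mass locally bounded in $x$ and $q$. It is clearly nonzero.

\emph{Step 4: covariance.} Fix $A$ and $f$. Let $\tilde\Q$ be the preimage under $f$ of the measure $\Q$ for the configuration $f(x)$. We compare $\tilde\Q$ and $\Q$ on the $\sigma$-field generated by $K$ and $\gamma[0,s]$, where $s=\tau_\eps$ and $\eps$ is small. Tildes denote quantities for the image curve, and $f_s=\tilde g_s\circ f\circ g_s^{-1}$.

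By \eqref{local}, the laws of the curves differ by the factor
\[
e^{\frac c2m_\H(\gamma[0,s],A)}\,f_s'(X_s)^{\Delta(u)}\,\Psi_{f_s}(\e_s)\,\frac{\tilde\Theta_s}{\Theta_s}\,f'(x_1)^{-\Delta(u+t)} .
\]
Apply \eqref{star2} to $f_s$, and let $\psi_s$ and $\chi_s$ be the maps $\psi$ and $\chi$ that appear there. We find that the measures $N_s$ differ by the factor
\[
\frac{\Theta_s}{\tilde\Theta_s}\cdot\frac{Y_{g_s(A)}(g_s(K))\,\Psi_{\chi_s}(\psi_s\e_s)}{J_f^\circ\,f_s'(X_s)^{\Delta(u)}\,\Psi_{f_s}(\e_s)} .
\]
By \eqref{loop}, the product of the two factors is
\[
\frac{Y_A(K\cup\gamma[0,s])\,\Psi_{\chi_s}(\psi_s\e_s)}{J^\circ_f\,f'(x_1)^{\Delta(u+t)}} .
\]

Let $\eps\to0$. Then $\psi(\gamma[0,s])$ shrinks to the point $\psi(x_1)$. With a suitable normalization of $\psi_s$, the two charges of $\psi_s\e_s$ merge at this point and $\chi_s\to\chi$. So the numerator converges to
\[
Y_A(K)\,\chi'(\psi(x_1))^h=Y_A(K)\,R_{O,A}(x_1,q)^h .
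\]
The densities form a backward martingale for the finite measure $\Q$, so they also converge in $L^1$. The limit is a function of $K$. This proves \eqref{biased} for $\mu^{x_1,q}_x$.

\emph{Step 5: coherence in $q$.} Suppose that $\mu^{y,q}_x=H_O(y,q)^h\mu_x$. Let $\psi^q$ be the map $\psi$ normalized by $(\psi^q)'=H_O(\cdot,q)$, so that $\mu_x^\e=\Psi_{\psi^q}(\e)\mu_x$. Two points $q,q'\in I$ use the same law $\mathbf S$.

On the $\sigma$-field of Step 4, the density of the measure $\Q$ for $q'$ with respect to that for $q$ is $(g_s'(q')/g_s'(q))^h\,\Psi_{T_s}(\psi^q_s\e_s)$. Here $T_s=\psi^{q'}_s\circ(\psi^q_s)^{-1}$ is a M\"obius map. As in Step 4, this density converges almost everywhere and in $L^1$ to
\[
T_0'(\psi^q(x_1))^h=\lim_{y\to x_1}\big(H_O(y,q')/H_O(y,q)\big)^h .
\]
This is the required coherence.
\end{proof}

\subsection{The thickened hull}

\begin{proof}[Proof of Proposition \ref{thick}]
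Apply Lemma \ref{fuse} to $H_O(y,q)^h\mu_x$. Then apply its mirror image to the resulting family, with $q$ as the moving point. We obtain a biased family $\mu_x^{x_1,x_2}$ with the required exponents.

Sample $K$ from its normalization, and add the test hull in $O$. By \eqref{onesided}, integrating the test hull produces exactly the factor $R_{O,A}(x_1,x_2)^h$ of \eqref{biased}. By \eqref{loop}, the two loop terms add up to $m_\D(K',A)$. So $K'$ satisfies \eqref{res}.
\end{proof}

The hull $K$ is not known to be locally connected. The next lemma does not need this. Let $O'\subset O$ be the first sector of $K'$.

\begin{lemma}\label{polar}
Given $K$, a fixed point $\zeta\in K\setminus\{x_1,x_2\}$ is almost surely not accessible from $O'$.
\end{lemma}

\begin{proof}
Let $F:\H\to O$ be conformal, with $F(\R_-)=I$. The preimage of a curve in $O'$ that ends at $\zeta$ converges to a boundary point $p$, and $F$ has angular limit $\zeta$ at $p$ \cite[Chapter 2]{Pom}. The angular limits of $F$ at $0$ and $\infty$ are the endpoints of $I$, so $p\in(0,\infty)$. Since $p$ is in the closure of $F^{-1}(O')$, the curve of the test hull passes through $p$.

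By a theorem of Beurling \cite[Chapter 9]{Pom}, the set of points at which a conformal map has a given angular limit has zero logarithmic capacity. It therefore has Hausdorff dimension $0$. By Lemma \ref{est}(ii), scaling and a covering argument, the curve almost surely misses such a subset of $(0,\infty)$.
\end{proof}

\section{Range of existence}\label{s6}

\subsection{Separation of scales}

\begin{proposition}\label{chain}
Let $(\alpha_1,\dots,\alpha_n)$ be admissible, with $n\ge3$. Put $\beta_{n-1}=\alpha_n$. There are real numbers $\beta_1,\dots,\beta_{n-2}$ such that the pair $(\alpha_1,\beta_1)$ and the triples $(\beta_{j-1},\alpha_j,\beta_j)$, $2\le j\le n-1$, are admissible.
\end{proposition}

We know nothing about the asymptotics of $Z$. We therefore average over the scales with a slowly varying weight, in the spirit of Patterson's construction of conformal measures.

\begin{proof}
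\emph{Step 1: restriction at one scale.} For $d\in\R_+^{n-2}$, put $\ell_1=1$ and $\ell_{i+1}=e^{d_i}\ell_i$. Consider the configuration $x=(0,\ell_2,\dots,\ell_{n-1},\infty)$ in $\H$, and let
\[
\hat Z(d)=Z(x)\,\ell_{n-1}^{-\alpha_n}\prod_{i<n}\ell_i^{\alpha_i}.
\]
This expression is unchanged when all the $\ell_i$ are multiplied by the same constant. For $1\le j\le n-1$, let $\P^j_d$ be the law of $K/\ell_j$ under $\mu_x/Z(x)$. Put $X_1=\{0,\infty\}$, and $X_j=\{0,1,\infty\}$ for $j\ge2$.

Let $A$ avoid $X_j$, and let $f:\H\setminus A\to\H$ fix the points of $X_j$. For $\beta\in\R^{n-2}$, with the conventions $\beta_0=\alpha_1$ and $\beta_{n-1}=\alpha_n$, put
\[
\Phi_j(f,\beta)=f'(0)^{\beta_{j-1}}f'(1)^{\alpha_j}f'(\infty)^{\beta_j}.
\]
The middle factor is omitted for $j=1$. Let $\mathsf s(f)\in\R^{n-2}$ have the entry $-\log f'(0)$ in position $j-1$ and the entry $-\log f'(\infty)$ in position $j$, when these positions exist, and zeros elsewhere. Then $\Phi_j(f,\beta)=\Phi_j(f,0)e^{-\beta\cdot\mathsf s(f)}$.

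Replace each $\ell_i$ with $i\ne j$ by $\ell_jf(\ell_i/\ell_j)$. This defines a map $d\mapsto T_fd$. As $\min_i d_i\to\infty$, we have $T_fd=d+\mathsf s(f)+o(1)$, and the Jacobian of $T_f$ is $1+o(1)$. Now apply \eqref{res} to the map $\ell_jf(\cdot/\ell_j)$. The derivatives at the marked points away from scale $\ell_j$ cancel asymptotically against the powers in $\hat Z$. We obtain
\begin{equation}\label{approx}
\hat Z(d)\,f_*(Y_A\P^j_d)=(1+o(1))\,\Phi_j(f,0)\,\hat Z(T_fd)\,\P^j_{T_fd}.
\end{equation}
The errors are uniform over obstacles at a fixed spherical distance from $X_j$. For $j=1$, we also require $f'(\infty)$ to be fixed.

\emph{Step 2: averaging.} For $k\ge1$, put
\[
\omega=\frac{d-(2k,\dots,2k)}k,\qquad w_k(d)=(1-|\omega|^2)_+^k,\qquad \beta(\omega)=-\frac{2\omega}{1-|\omega|^2}.
\]
Let $\pi_k$ be the probability measure with density proportional to $w_k\hat Z$. Let $\E_k$ denote expectation when $d$ has law $\pi_k$ and $K$ has law $\P^j_d$. Uniformly for $\omega$ in compact subsets of the open unit ball,
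\begin{equation}\label{ratio}
w_k(T_f^{-1}d)/w_k(d)\longrightarrow e^{-\beta(\omega)\cdot\mathsf s(f)} .
\end{equation}

Let $B$ be a test hull of exponent $h$ on an interval $[p,q]$ disjoint from $X_j$, and let $f_B$ be an associated map $f$. Let $\mathcal E$ be an event on which $B$ stays at a fixed distance from $X_j$. Combine \eqref{test} with \eqref{approx}, and change variables from $d$ to $T_{f_B}d$. This gives
\begin{equation}\label{ineq}
1\ge\E_k\big[R_K(p,q)^h\big]\ge(1-o(1))\int_{\mathcal E}\Phi_j(f_B,0)\int\frac{w_k(T_{f_B}^{-1}d)}{w_k(d)}\,d\pi_k(d)\,\lambda^h_\H(dB).
\end{equation}

\emph{Step 3: $\omega$ stays away from the unit sphere.} Let $\omega_0$ be a unit vector, and let $j$ be the position of its first nonzero entry. At level $j$, we have $\omega_0\cdot\mathsf s(f_B)=-(\omega_0)_j\log f_B'(\infty)$. We can make this almost surely positive. Indeed, for $j\ge2$ we have $f_B'(\infty)>1$ if $[p,q]\subset(0,1)$, and $f_B'(\infty)<1$ if $[p,q]\subset(1,\infty)$. For $j=1$, we are free to prescribe $f_B'(\infty)$.

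So there are $c_0>0$, an event $\mathcal E$ of positive probability and a neighbourhood of $\omega_0$ on which $\omega\cdot\mathsf s(f_B)\ge c_0$. There, for large $k$, the ratio in \eqref{ineq} is at least
\[
\Big(1+\frac{c_0}{k(1-|\omega|^2)}\Big)^k\ge\frac{c_0}{1-|\omega|^2}.
\]
Covering the sphere by finitely many such neighbourhoods, we see that $\E_k[(1-|\omega|^2)^{-1}]$ is bounded.

Pass to a subsequence along which $(\omega,K)$ converges in law for every $j$. We use the Hausdorff metric on the continua of the compactified half-plane. In the limit, $|\omega|<1$, and $K$ is a continuum that contains $X_j$.

\emph{Step 4: the limit meets the boundary only in $X_j$.} Suppose that continua containing $0$ and $\infty$ converge to a set that meets $(p,q)$. Then the corresponding values of $R_K(p,q)$ tend to $0$, by Beurling's estimate. Hence \eqref{ineq}, \eqref{ratio} and Fatou's lemma show that the limit law satisfies
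\[
\P[K\cap(p,q)=\emptyset]\ge\int\E\big[\Phi_j(f_B,\beta(\omega))\big]\,\lambda^h_\H(dB).
\]
For $j=1$, we take $f'_B(\infty)=1$ here. The quantity $\Phi_j(f_B,\beta)$ is then a product of powers of the numbers $R_B(p',q')$ with $p',q'\in X_j$. By Lemma \ref{est}(i), it tends to $1$ in probability as $h\to0$. So $K$ almost surely avoids $(p,q)$.

\emph{Step 5: the limit satisfies restriction.} Let $\varphi$ be continuous with compact support in the open ball. Let $F$ be continuous with compact support in the set of continua that contain $0$ and $\infty$ and avoid $A$. Then $Y_AF$ and $F\circ f^{-1}$, extended by zero, are bounded and continuous.

Integrate \eqref{approx} against $\varphi(\omega)w_k(d)$, change variables, and use \eqref{ratio}. In the limit we get
\[
\E\big[\varphi(\omega)\,Y_A(K)F(K)\big]=\E\big[\varphi(\omega)\,\Phi_j(f,\beta(\omega))\,F(f^{-1}(K))\big].
\]
By Besicovitch's differentiation theorem, for almost every $\omega$, the conditional law $\P_\omega$ of $K$ is the weak limit of the conditional laws given small balls around $\omega$. Choose one such $\omega$ for all $j$, for which the conclusion of Step 4 also holds. Then
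\[
f_*(Y_A\P_\omega)=\Phi_j(f,\beta(\omega))\,\P_\omega
\]
for all $A$ and $f$. Filling in the holes of $K$ does not change $Y_A(K)$. We thus obtain restriction measures with the stated exponents.
\end{proof}

\subsection{Range of existence for three points}
We first recover the known chordal bound. For $n=2$, covariance under dilations forces $\alpha_1=\alpha_2$. Then \eqref{test} reads
\[
\E[R_K(p,q)^h]=\E[R_B(x_1,x_2)^{\alpha_1}].
\]
The left side is less than $1$, so $\alpha_1=\Delta(u)$ with $u>0$. Suppose that $u<2$. Proposition \ref{thick} with $t=2-u$ gives a sample of exponent $\Delta(2)$ that has interior points. By Proposition \ref{unique}, this sample is an SLE$_\kappa$ curve, which is a contradiction. So $u\ge2$.

By Proposition \ref{chain} and cyclic relabelling, condition (i) is therefore necessary for every $n\ge3$. Moreover, $\beta_1=\alpha_1$ in that proposition.

\begin{proposition}\label{three}
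For $n=3$, conditions (ii) and (iii) are necessary.
\end{proposition}

\begin{proof}
Suppose that (ii) fails, say $u_3>u_1+u_2$. Apply Proposition \ref{thick} with $t=(u_3-u_1-u_2)/2$. By Proposition \ref{unique}, $K'$ has the law of the fan with target $x_3$. So $x_3$ is almost surely accessible from $O'$. This contradicts Lemma \ref{polar}.

Suppose next that $U<\kappa+4$. Apply Proposition \ref{thick} with $t=(\kappa+4-U)/2$. The new weights have sum $\kappa+4\le8$, and the sum of any two of them exceeds $4$. So (ii) is strict for them. By Proposition \ref{unique}, $K'$ has the law of the spider, integrated over its centre. Its centre is a point of $\D$ that is accessible from $O'$, $O_2$ and $O_3$. In particular, it is accessible from all three sectors of $K$.

A hull has at most one point in $\D$ with this property. Indeed, suppose there were two. In each sector $O_j$, we could draw a tripod that joins these two points and, through $I_j$, the point $\infty$. This would embed the graph $K_{3,3}$ in the sphere.

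So the centre is a point of $K$ that is determined by $K$. By Lemma \ref{polar}, it is almost surely not accessible from $O'$. This is a contradiction.
\end{proof}

\subsection{Range of existence for $n$ points}

\begin{proof}[End of the proofs of Theorems \ref{main} and \ref{geom}]
Let $n\ge4$. We have proved (i), and it implies $U\ge8\ge\kappa+4$. It remains to prove (ii).

Take the numbers $\beta_j$ of Proposition \ref{chain}. By (i) for triples, we can write $\beta_j=\Delta(v_j)$ with $v_j\ge2$. We have $v_1=u_1$ and $v_{n-1}=u_n$. Proposition \ref{three} gives $v_j\le v_{j-1}+u_j$ for $2\le j\le n-1$. Summing these inequalities yields
\[
u_n\le u_1+\dots+u_{n-1}.
\]
Cyclic relabelling gives the other inequalities in (ii).

Together with Section \ref{s4}, this proves Theorem \ref{main}. Theorem \ref{geom} was proved in Section \ref{s4} under (i)--(iii), and we now know that these conditions hold for all admissible exponents.
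\end{proof}

\end{document}
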